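\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bb}{\bar b}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\begin{document}

\begin{center}
{\Large \bf The minimal spanning tree and the critical phase in
inhomogeneous random graphs of rank 1 with infinite variance.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Give $n$ vertices types $X_1,\ldots,X_n$ which follow a power law with exponent
$\tau\in(2,3)$, and join $i$ and $j$ with probability $\min\{1,X_iX_j/n\}$.
Put independent uniform weights on the edges. We prove that in the minimal
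spanning tree of the giant component the distance between two random vertices,
divided by $(\log n)^4$, converges in probability to an explicit positive
constant. The diameter is of the same order. Thus the order
$(\log n)^{\tau-1}$, predicted in the physics literature for optimal paths under
strong disorder, is wrong for this graph, and the true exponent does not depend
on $\tau$. The proof rests on a sharp analysis of the critical phase of
percolation. It also gives the order of the largest component uniformly in a
neighbourhood of the critical point, including the point itself.
\end{abstract}

\section{Introduction.}
\subsection{The Model.}

Fix $\tau\in(2,3)$ and write
\[
\beta=\tau-1,\qquad b=\beta/2,\qquad \bb=1-b,\qquad \sigma^2=b^{-2}+\bb^{-2}.
\]
Given types $X_1\geq\ldots\geq X_n>0$, let $G_n$ be the graph on $\{1,\ldots,n\}$
whose edges are present independently, with probabilities
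\begin{equation}\label{pe}
p_n(i,j)=\min\left\{\frac{X_iX_j}{n},\,1\right\}.
\end{equation}
This is the rank 1 case of the model of Bollob\'as, Janson and Riordan
\cite{BJR}. We shall assume that for some positive constants $c_0,A,\gamma$
\begin{equation}\label{A}
\left|\log X_i-\frac1\beta\log\frac{c_0n}{i}\right|
\leq A\left(i^{-\gamma}+(i/n)^{\gamma}\right),\qquad 1\leq i\leq n .
\end{equation}

\begin{rem}
The basic example is $X_i=(c_0n/i)^{1/\beta}$. The results also hold for i.i.d.
types distributed as $X\geq 1$ with
${\bf P}\{X>x\}=c_0x^{-\beta}(1+O(x^{-\gamma'}))$, $\gamma'>0$. Indeed, uniform
order statistics satisfy $\sup_i i^{1/3}|\log (nU_{(i)}/i)|=O_P(1)$. Hence, for a
small $\gamma$ and a large $A$, the ordered types satisfy (\ref{A}) with
probability arbitrarily close to one. Here ${\bf E}X<\infty={\bf E}X^2$.
\end{rem}

Assign to the edges of $G_n$ independent weights, uniform on $[0,1]$. Let $\cT_n$
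be the minimal spanning tree of the largest component, and let $\dist(v,v')$ be
the number of edges on the path from $v$ to $v'$ in $\cT_n$. Our main result is
the following.

\begin{theo}\label{T1}
Let $v_1,v_2$ be independent uniform vertices of $\cT_n$. Then, as $n\to\infty$,
\begin{equation}\label{main}
\frac{\dist(v_1,v_2)}{(\log n)^4}\ \stackrel{P}{\rightarrow}\
\frac{(3-\tau)^6}{128\,\pi^2\left((\tau-1)^2+(3-\tau)^2\right)} ,
\end{equation}
and the diameter of $\cT_n$ is $O_P((\log n)^4)$.
\end{theo}

Almost all of this length is created in the critical phase of percolation. Let
$G(p)$ consist of the edges of $G_n$ with weight at most $p$, and set
\[
N=c_0\,n^{(3-\tau)/2},\qquad L=\frac1\beta\log N,\qquad \lambda_c=\frac{3-\tau}{4}.
\]
For $\lambda>\lambda_c$ define $\omega=\omega(\lambda)>0$ and $\ell=\ell(\lambda)$ by
\begin{equation}\label{om}
(b^2+\omega^2)(\bb^2+\omega^2)=\beta^2\lambda^2,\qquad \ell=\frac{\pi}{2\omega}.
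\end{equation}
For $\lambda\leq\lambda_c$ put $\ell(\lambda)=\infty$.

\begin{theo}\label{T2}
For every $\alpha>0$ there are $M<\infty$ and $\lambda_+>\lambda_c$ such that the
following holds for all large $n$ and every $\lambda\in[\lambda_c/2,\lambda_+]$.
With probability at least $1-\alpha$, the size of the largest component of
$G(\lambda/N)$ is within a factor $M$ of
\begin{equation}\label{size}
\sqrt n\ \exp\big\{-(\tau-2)\min\{\ell(\lambda),L\}\big\}.
\end{equation}
\end{theo}

Since $\ell(\lambda)$ is of order $(\lambda-\lambda_c)^{-1/2}$, the transition is
of infinite order. The largest component keeps its subcritical order at
$\lambda_c$, and up to $\lambda_c(1+\pi^2\sigma^2/(8L^2))$. Just beyond that
point it gains a constant factor whenever $\lambda$ increases by $L^{-3}$.

The critical phase of the graph (\ref{pe}) is well understood when
${\bf E}X^2<\infty$. For ${\bf E}X^3<\infty$, Turova \cite{T} and Bhamidi, van der
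Hofstad and van Leeuwaarden \cite{BHL} obtained the diffusion limit of Aldous
\cite{A}. The case $\tau\in(3,4)$ was treated in \cite{BHL2}. Much of the later
work is motivated by the predictions of Braunstein, Buldyrev, Cohen, Havlin and
Stanley \cite{Br} on optimal paths under strong disorder, which are the paths of
the minimal spanning tree. In a network with degree exponent $\tau$ their length
should be of order
\[
n^{1/3}\ \ (\tau>4),\qquad n^{(\tau-3)/(\tau-1)}\ \ (3<\tau<4),\qquad
(\log n)^{\tau-1}\ \ (2<\tau<3),
\]
the last order being suggested by simulations. The first prediction was confirmed
for the complete graph in \cite{ABR,ABGM}, for random cubic graphs in \cite{AS},
and for rank 1 graphs under moment conditions in \cite{Sa}. For rank 1 graphs with
$\tau\in(3,4)$, Bhamidi and Sen \cite{BS} found the scaling limit of the tree, with
the predicted exponent. We know of no earlier rigorous result for these graphs in
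the third range. Theorem \ref{T1} settles it, and the prediction turns out to fail.

The closest earlier work is that of Bhamidi, Dhara and van der Hofstad \cite{BDH}.
They discovered that for $\tau\in(2,3)$ the transition occurs at $p$ of order
$n^{-(3-\tau)/2}$. They found the limit of the component sizes for fixed $\lambda$
below the critical value, and a component of order $\sqrt n$ for fixed $\lambda$
above it. They also related the hubs to the graph of Durrett and Kesten \cite{DK}.
Theorem \ref{T2} describes the passage between their two regimes. For growing
random graphs, infinite order transitions and shifts of order $(\log n)^{-2}$ are
known from Riordan \cite{R} and from Jorritsma, Maillard and M\"orters \cite{JMM}.
The scales $L^{-2}$ and $L^3$ are familiar from fronts with a cutoff and from
branching Brownian motion with absorption \cite{BD,BBS}. These works guided our
approach, but we use none of their theorems.

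We do not identify the constant for the diameter, nor the limit law in Theorem
\ref{T2}.

\subsection{The growth of the component of the heaviest vertex.}

Let $x_i=X_i/\sqrt n$, and put
\[
a(x,y)=\min\{1,xy\},\qquad a(x,S)=\sum_{i\in S}a(x,x_i).
\]
The edge $ij$ belongs to $G(p)$ with probability $p\,a(x_i,x_j)$. The letters $c,C$
denote positive constants which do not depend on $n$ or $\lambda$, and $\asymp$
means equality up to such constants. By (\ref{A}) we have
$x_i\asymp(N/i)^{1/\beta}$. Hence $\sum_jx_j\asymp\sqrt n$, all $x_j$ are at most
$\bar x:=e^{L+2A}$, and
\begin{equation}\label{sums}
\#\{j:x_j>y\}\leq CNy^{-\beta},\quad \sum_{x_j>y}x_j\leq CNy^{1-\beta},\quad
\sum_{x_j\leq y}x_j^2\leq CNy^{2-\beta}.
\end{equation}

Let $\cC(p)$ be the component of vertex $1$ in $G(p)$, and $W(p)$ its complement.
We shall use three properties of this process.

\medskip\noindent
{\bf (P1)} Let $\cF_p$ be generated by $\cC(p)$ together with its weighted edges
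in $G(p)$. Given $\cF_p$, the graph on $W(p)$ has its original law. Independently,
each pair $i\in\cC(p)$, $j\in W(p)$ carries an edge with weight in $(p,p']$ with
probability $(p'-p)a(x_i,x_j)/(1-pa(x_i,x_j))$. By Kruskal's algorithm, $\cC(p)$
spans an $\cF_p$-measurable subtree of the minimal spanning tree of $\cC(1)$, and
this subtree is contained in $G(p)$.

\medskip\noindent
{\bf (P2)} When $\cC$ jumps at $p$, the set $P=\cC(p)\setminus\cC(p-)$ is called a
{\it pond}. It is attached by one tree edge of weight $p$, its {\it outlet}.
Fixing the trajectory of $\cC$ imposes separate conditions on the edges inside
each pond and on each of the disjoint edge sets $P\times\cC(p-)$. Hence, given the
trajectory, the outlets are independent of each other and of the edges inside the
ponds. The outlet of $P$ equals $ji$ with probability proportional to
$a(x_i,x_j)/(1-pa(x_i,x_j))$.

\medskip\noindent
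{\bf (P3)} We may realize the process $\cC$ by the construction of Sellke
\cite{Se}. Let $\xi_j$ be independent standard exponential variables. Then
$\cC(p)$ is the smallest set $S$ which contains $1$ and every $j$ with
$\xi_j\leq-\sum_{i\in S}\log(1-pa(x_i,x_j))$. Indeed, by the lack of memory of the
$\xi_j$, the breadth-first passage from $\cC(p)$ to $\cC(p')$ has the same
transition probabilities as in the graph. In particular,
\begin{equation}\label{sel}
\xi_j>p\,a(x_j,\cC(p))\qquad\mbox{for all } j\in W(p).
\end{equation}

Here is an informal explanation of the exponent $4$. At $p=\lambda/N$ the
component contains most vertices with $x_j>e^{\ell}$. Along a path in the rest of
the graph, $|\log x_j|$ behaves like a random walk killed near $\ell$. This
remaining graph is subcritical by the margin
\begin{equation}\label{m}
m=m(\lambda)=\frac{\sigma^2\omega^2}{b\,\ell}=\frac{\pi^2\sigma^2}{4b\,\ell^3}.
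\end{equation}
A typical path of the tree passes $b$ outlets per unit of $\ell$, and it makes
about $1/m$ steps in each pond. So the distance to vertex $1$ should be
\begin{equation}\label{D}
D=\int_0^L\frac{b}{m}\,d\ell=\frac{b^2L^4}{\pi^2\sigma^2}.
\end{equation}
As $L\sim(\bb/2b)\log n$, the limit in (\ref{main}) is that of $2D/(\log n)^4$.

The main work is to prove (\ref{m}) as a lower bound for the margin, with the exact
constant. Counting paths then loses only a factor $n^{o(1)}$, and so it excludes
both the paths which are too long and those which are too short.

\section{Proof of Theorems \ref{T1} and \ref{T2}.}

\subsection{A deterministic equation.}

Let $\mu(dy)=\beta y^{-\beta-1}dy$ on $(0,\infty)$ and $F(z)=1-e^{-z}$. All random
fluctuations will be absorbed by a function
\[
\eps(y)=(y/x_*)^{\kappa},\qquad 0<\kappa\leq\tfrac12\min\{\bb,\,\beta-1\},
\]
where $\kappa$ and $x_*$ are chosen below. We shall compare
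$p\,a(x,\cC(p))$ with a solution of
\begin{equation}\label{eq}
z(x)=\lambda\int a(x,y)\,F(z(y))\,(1-\eps(y))_+\,\mu(dy).
\end{equation}
Given a large constant $K$, call $\lambda$ {\it admissible} if
$K\leq\ell(\lambda)\leq\log x_*-K$.

We shall pass freely between the variables $x$ and $s=\log x$. Put
$\varphi^\sharp(s)=e^{-b(s-\ell)}\varphi(e^s)$. Then
\begin{equation}\label{sharp}
\int\varphi\psi\,d\mu=\beta e^{-\beta\ell}\int\varphi^\sharp\psi^\sharp\,ds,\qquad
\Big(\lambda\int a(\cdot,y)\varphi(y)\mu(dy)\Big)^\sharp=T\varphi^\sharp,
\end{equation}
where
\[
Tg(s)=\lambda\int k(s+t)g(t)\,dt,\qquad k(r)=\beta\min\{e^{-br},e^{\bb r}\}.
\]

\begin{lem}\label{L1}
For every $\eta\in(0,1)$ there is $\delta>0$ such that the following holds if $K$
is large enough. For admissible $\lambda$, equation (\ref{eq}) has a positive
concave solution $z_\lambda(x)\leq Cx$, nondecreasing in $\lambda$, with the
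following properties, where the constants do not depend on $x_*$.

{\rm (a)} $\beta-1\leq xz_\lambda'(x)/z_\lambda(x)\leq1$ for all $x>0$, and for
$|s|\leq\ell$
\[
c\,(1+\ell-|s|)^{-C}\leq z_\lambda^\sharp(s)\leq C(1+\ell-|s|)^{C}.
\]

{\rm (b)} Put $\bar\rho_\lambda=e^{-z_\lambda}+\delta e^{-\kappa|s-\ell|}$ and
$f(s)=\exp\{-\frac{\kappa}{4}\big|\ell-|s|\big|\}$. There is $\Psi>0$ such that
$\int f\Psi\,ds\leq C$ and
\begin{equation}\label{super}
T(\bar\rho_\lambda\Psi)\leq\big(1-(1-\eta)m(\lambda)\big)\Psi-f .
\end{equation}
\end{lem}

The proof is given in Section \ref{Ap}. By the Schur test, (\ref{super}) implies
that for every density $0\leq\rho\leq\bar\rho_\lambda$
\begin{equation}\label{norm}
\mbox{the kernel $\lambda a(x,y)$ has norm at most $1-(1-\eta)m$ on }L^2(\rho\,d\mu).
\end{equation}

\subsection{Comparison with the random graph.}

Let $\cA$ be the cone of concave nondecreasing functions on $[0,\bar x]$ which are
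multiples of $x$ on $[0,1/\bar x]$. It contains $a(\cdot,y)$ for $y\leq\bar x$. We
say that a set $S$ of vertices is {\it dominated} by a density $\rho$ if
\[
\sum_{j\in S}\varphi(x_j)\psi(x_j)\leq(1+L^{-5})N\int_0^{\bar x}\varphi\psi\rho\,d\mu
\qquad\mbox{for all }\varphi,\psi\in\cA .
\]
In that case, for $\varphi\in\cA$ and $x\leq\bar x$,
\begin{equation}\label{K}
p\sum_{j\in S}a(x,x_j)\varphi(x_j)\leq
\cK\varphi(x):=(1+L^{-5})Np\int_0^{\bar x}a(x,y)\varphi(y)\rho(y)\mu(dy).
\end{equation}
Both sides belong to $\cA$, so the bound can be iterated. For a fixed $S$, summing
over the self-avoiding paths $j_0,\ldots,j_r$ of $G(p)$ inside $S$, we get
\begin{equation}\label{paths}
{\bf E}\sum_{j_0,\ldots,j_r}\varphi(x_{j_0})\psi(x_{j_r})
\leq2N\int_0^{\bar x}\psi\,(\cK^r\varphi)\,\rho\,d\mu .
\end{equation}
Set $p(\lambda)=(1+L^{-5})\lambda/N$ and
$\rho_\lambda=e^{-z_\lambda}+\eps e^{-z_\lambda/4}$. Note that $\rho_\lambda$ is
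nonincreasing in $\lambda$. By Lemma \ref{L1}(a),
$\rho_\lambda\leq\bar\rho_\lambda$ if $K$ is large.

\begin{prop}\label{P1}
Given $\alpha,\eta\in(0,1)$, one can choose $\kappa$, $x_*\asymp e^L$ and $K$ so
that, with probability at least $1-\alpha-o(1)$, for all admissible $\lambda$:

{\rm (i)} $p(\lambda)\,a(x,\cC(p(\lambda)))\geq z_\lambda(x)$ for $x\leq\bar x$;

{\rm (ii)} $x_j\leq L^Ce^{\ell(\lambda)}$ for all $j\in W(p(\lambda))$;

{\rm (iii)} $W(p(\lambda))$ is dominated by $\rho_\lambda$.

\noindent
Any larger $K$ will also do. Moreover, for some constant $K'$ the complement of
$H_\lambda=\{j:x_j>e^{\ell(\lambda)-K'}\}$ is dominated by $\bar\rho_\lambda$.
\end{prop}

\noindent{\bf Proof.}
Call an index {\it light} if it exceeds $n^{(3-\beta)/2}$. Fix an integer $h$ with
$h(1-1/\beta)\geq5$ and $h\gamma(\beta-1)\geq2$, and take $\kappa\leq\beta/h$.
Consider the blocks of indices and the corresponding intervals of types
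\[
I_r=(r^h,(r+1)^h],\qquad J_r=\{y:Ny^{-\beta}\in I_r\}.
\]
Then $N\mu(J_r)=|I_r|\geq r^{h-1}$. If $I_r$ contains no light index, (\ref{A})
gives $x_j/y=1+O(1/r)$ for $j\in I_r$ and $y\in J_r$. The same estimate holds for
$\varphi(x_j)/\varphi(y)$ whenever $\varphi$ is positive, concave and
nondecreasing.

Let $S_r(z)$ be the fraction of $j\in I_r$ with $\xi_j>z$. The process $e^zS_r(z)$
is a martingale with variance $(e^z-1)/|I_r|$. Apply Doob's inequality on dyadic
intervals below $1$ and on unit intervals above $1$. This gives
\[
|S_r(z)-e^{-z}|\leq Z_r\,|I_r|^{-1/2}\min\{1,z\}^{1/2}e^{-z/3}\qquad
\mbox{for all }z\geq r^{-h},
\]
with ${\bf E}Z_r^2\leq C\log(r+1)$. With probability $1-\alpha/2$ we therefore have
$Z_r\leq Cr$ for all $r$. By the choice of $h$, for large $r$ and any fixed $c>0$
it follows that
\begin{equation}\label{blocks}
\begin{array}{ll}
1-S_r(z)\geq(1-C/r)F(z)&\mbox{for } z\geq c\,r^{-h/\beta},\\[1mm]
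S_r(z)\leq e^{-z}+(C/r)e^{-z/3}&\mbox{for } z\geq0 .
\end{array}
\end{equation}
Put $x_*=(N/r_0^h)^{1/\beta}$ with a large integer $r_0$. For $r\geq r_0$ we have
$\eps\geq r_0/(r+1)$ on $J_r$, so $\eps$ absorbs all the errors $O(1/r)$.

The blocks which contain light indices correspond to types below some
$y_0\leq n^{-c}/\bar x$, because $N^2\asymp n^{2-\beta}$. Both
$\sum_{x_j\leq y_0}x_j^2$ and $N\int_0^{y_0}y^2d\mu$ are at most
$n^{-c}N\int_0^{1/\bar x}y^2d\mu$. All the integrands below are comparable to a
multiple of $y^2$ on $[0,1/\bar x]$. So these blocks cause a relative error of at
most $n^{-c}$.

(i) There are $\asymp N^2$ vertices with $1/(2\bar x)\leq x_j\leq1/\bar x$. With
high probability at least $cN$ of them are neighbours of $1$ in $G(\lambda_c/N)$.
Then $Z(x):=p(\lambda)a(x,\cC(p(\lambda)))\geq cx/\bar x$ for $x\leq\bar x$. Let
$\tilde Z=\min\{Z,Cx\}$, where $C$ is such that $z_\lambda\leq Cx$. Then
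$\tilde Z\in\cA$, and $\tilde Z\geq cr^{-h/\beta}$ on $J_r$. By (\ref{sel}) and
(\ref{blocks}),
\begin{align*}
Z(x)&\geq p(\lambda)\sum_{j:\ \xi_j\leq\tilde Z(x_j)}a(x,x_j)\\
&\geq(1-n^{-c})(1+L^{-5})\,\lambda\int a(x,y)F(\tilde Z(y))(1-\eps(y))_+\,\mu(dy).
\end{align*}
Let $\theta>0$ be the infimum of $Z/z_\lambda$ on $(0,\bar x]$. If $\theta<1$, then
$F(\tilde Z)\geq\theta F(z_\lambda)$ by concavity. Hence
$Z\geq(1-n^{-c})(1+L^{-5})\theta z_\lambda$, which contradicts the definition of
$\theta$.

(ii) By (i) and (\ref{sel}), $z_\lambda(x_j)<\xi_j$ on $W(p(\lambda))$. With high
probability all $\xi_j$ are at most $2\log n$. By Lemma \ref{L1}(a),
$z_\lambda(x)\geq c(xe^{-\ell})^{\beta-1}$ for $x\geq e^\ell$, and (ii) follows.

(iii) The last bound also shows that for large $K$, with probability $1-\alpha/2$,
none of the first $r_0^h$ vertices is in $W(p(\lambda))$ for any admissible
$\lambda$. For $r\geq r_0$ and $y\in J_r$, the fraction of $I_r$ which lies in
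$W(p(\lambda))$ is at most
\[
S_r\big((1-C/r)z_\lambda(y)\big)\leq e^{-z_\lambda(y)}+(C/r)e^{-z_\lambda(y)/4}.
\]
Averaging over $y\in J_r$ and summing over $r$ gives (iii).

In the same way, the complement of $H_\lambda$ is dominated by
$(1+\eps){\bf 1}_{s\leq\ell-K'+1}$. On this range
$z_\lambda+\eps\leq\delta e^{\kappa(s-\ell)}$ if $K$ and $K'$ are large, and
therefore $1+\eps\leq\bar\rho_\lambda$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}.}

Use Proposition \ref{P1} with $\eta=1/2$ and $\alpha/3$ in place of $\alpha$.
Consider first $G(p)$ with $p=p(\lambda)$ and $\lambda$ admissible. Write
$R=e^\ell$ and $H=H_\lambda$.

By Lemma \ref{L1}(a), $z_\lambda(1/R)\asymp R^{-\beta}$. By concavity,
\begin{equation}\label{slope}
z_\lambda(x)\geq cR^{1-\beta}x\qquad\mbox{for }x\leq1/R.
\end{equation}
The vertices $j>n/2$ have $x_j\asymp n^{-1/2}$. With high probability at least
$c\sqrt nR^{1-\beta}$ of them satisfy $\xi_j\leq z_\lambda(x_j)$. They belong to
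$\cC(p)$ by (i) and (\ref{sel}), which proves the lower bound.

For the upper bound let $\cK$ be the operator (\ref{K}) for the complement of $H$
and $\rho=\bar\rho_\lambda$. Since $m\geq cL^{-3}$, inequality (\ref{super}) gives
$\cK\Psi\leq\Psi-f$ in the coordinates (\ref{sharp}). Hence
$\sum_r\cK^rf\leq\Psi$. Consequently the sum of (\ref{paths}) over $r\geq0$ is at
most $CNR^{-\beta}$ whenever $\varphi^\sharp,\psi^\sharp\leq Cf$. This condition is
satisfied by the functions $\min\{1,x/R\}$ and
$p\,a(x,H)\leq CR^{-\beta}\min\{1,xR\}$.

It follows that a vertex $j\notin H$ is connected to $H$ with probability at most
\[
px_j\Big(\sum_{i\in H}x_i+CNR^{1-\beta}\Big)\leq Cx_jR^{1-\beta}.
\]
Also $|H|\leq CNR^{-\beta}$. So the expected total size of the components which
meet $H$ is at most $C\sqrt nR^{1-\beta}$. Similarly, distinct $i,j\notin H$ are
connected outside $H$ with probability at most $px_ix_j(1+CR^{2-\beta})$. The
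expected number of such pairs is at most $CnR^{2-\beta}/N\leq CnR^{2-2\beta}$.
Markov's inequality gives the upper bound.

The factor $1+L^{-5}$ in $p(\lambda)$ changes $\ell$ by $o(1)$ in the admissible
range. Below this range we have $\min\{\ell,L\}=L+O(1)$. There the upper bound
follows by monotonicity. For the lower bound, the degree of vertex $1$ is with high
probability at least $cx_1\sqrt n/N\asymp\sqrt ne^{-(\beta-1)L}$. \hfill$\Box$

\subsection{Distances created in the critical phase.}

Until we have shown that $\cC(1)$ is the largest component, $\dist$ will refer to
the minimal spanning tree of $\cC(1)$.

Fix $\alpha,\zeta\in(0,1/5)$. Let $\vartheta$ be a small multiple of $\zeta$, and
apply Proposition \ref{P1} with $\eta=\vartheta^2$. Define $\lambda_k$ by
\[
\ell(\lambda_k)=\log x_*-K-\eta k,\qquad 0\leq k\leq k_1,
\]
where $\lambda_{k_1}$ is the last admissible value. Write $p_k=p(\lambda_k)$, and
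likewise $\cC_k$, $W_k$, $\cF_k$, $m_k$. Let $k_\zeta$ be the first $k$ with
$\ell(\lambda_k)\leq(1-\zeta)L$. Call a pond $P$, attached at $p$, {\it small} if
\begin{equation}\label{small}
a(x_j,P)\leq n^{-c}\,a(x_j,\cC(p-))\qquad\mbox{for all }j\in W(p).
\end{equation}

\begin{prop}\label{P2}
On the event of Proposition \ref{P1}, apart from a set of probability $o(1)$:

{\rm (i)} $\dist(1,v)\leq CL^4$ for all $v\in\cC_{k_1}$;

{\rm (ii)} the set $B$ of those $v\in\cC_{k_1}$ for which
\[
\dist(1,v)>(1+\zeta)D\quad\mbox{or}\quad\dist(v,\cC_{k_\zeta})<(1-5\zeta)D
\]
satisfies $\sum_{v\in B}x_v\leq n^{-c}N$;

{\rm (iii)} all the ponds attached during $(p_{k_\zeta},p_{k_1}]$ are small.
\end{prop}

\noindent{\bf Proof.}
Let $\|\cdot\|_k$ be the norm of $L^2((0,\bar x],\rho_{\lambda_k}d\mu)$, and let
$\cK_k$ be the operator (\ref{K}) with $\rho=\rho_{\lambda_k}$ and $p=p_{k+1}$.
Differentiating (\ref{om}) gives $|d\log\lambda/d\ell|\leq bm$. Hence, for large
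$K$ and $n$, and using (\ref{norm}),
\begin{equation}\label{step}
\Delta_k:=\frac{p_{k+1}-p_k}{p_{k+1}(1-p_k)}\leq(1+\eta)\,b\eta\,m_k,\qquad
\|\cK_k\|_k\leq e^{-(1-3\eta)m_k}.
\end{equation}
Put $\theta=\vartheta m_0\asymp L^{-3}$. We treat two cases at once:
\[
\begin{array}{ll}
\Lambda(v)=\theta\,\dist(1,v),&\theta_k=\theta;\\[1mm]
\Lambda(v)=-\theta\,\dist(v,\cC_{k_\zeta}),&\theta_k=-\theta\,{\bf 1}_{k\geq k_\zeta}.
\end{array}
\]
In both cases define the $\cF_k$-measurable function
\[
Y_k(x)=\frac1N\sum_{v\in\cC_k}a(x,x_v)e^{\Lambda(v)},\qquad Y_k\in\cA .
\]

We start with $k=0$. The set $H=H_{\lambda_0}$ contains $1$ and has bounded size.
Note that $\int a(y,\bar x)^2\mu(dy)\leq CN$. By (\ref{norm}) and (\ref{paths}), the
expected number of paths of $G(p_0)$ which join two vertices of $H$ through $r$
vertices outside $H$ is at most $Ce^{-rm_0/2}$. So with high probability all such
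paths in $\cC_0$ are shorter than $L^{7/2}$. Call this event $E_0$.

On $E_0$, the tree path from $1$ to $v\in\cC_0$ makes at most $CL^{7/2}$ steps
before its last visit to $H$. Summing over the remaining part of the path, we get
\[
{\bf E}\,Y_0{\bf 1}_{E_0}\leq\frac{e^{C\sqrt L}}{N}\sum_{i\in H}\sum_{r\geq0}
e^{\theta r}\cK^ra(\cdot,x_i),
\]
where $\cK$ corresponds to $p_0$ and $\bar\rho_{\lambda_0}$. Therefore
\begin{equation}\label{init}
\|{\bf E}\,Y_0{\bf 1}_{E_0}\|_0\leq e^{o(L)}N^{-1/2}=e^{-bL+o(L)}.
\end{equation}

Let $E_{k+1}$ be the event that $E_k$ holds and $W_k$ is dominated by
$\rho_{\lambda_k}$. Then $E_{k+1}\in\cF_k$. The tree path to
$v\in\cC_{k+1}\setminus\cC_k$ leaves $\cC_k$ by an edge with weight in
$(p_k,p_{k+1}]$, and then stays in $W_k$ and in $G(p_{k+1})$. By (P1) and
(\ref{K}), on $E_{k+1}$,
\[
{\bf E}\{Y_{k+1}\mid\cF_k\}\leq Y_k+\Delta_k\sum_{r\geq1}e^{\theta_kr}\cK_k^rY_k .
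\]
The operator $\cK_k$ is deterministic, and $\|\cdot\|_{k+1}\leq\|\cdot\|_k$. Thus
the functions $y_k={\bf E}\,Y_k{\bf 1}_{E_k}$ satisfy, by (\ref{step}),
\[
\log\frac{\|y_{k+1}\|_{k+1}}{\|y_k\|_k}\leq
\frac{(1+\eta)b\eta\,m_k}{(1-3\eta)m_k-\theta_k}
\leq b\eta\Big(1+\frac{\theta_k}{m_k}+C_1\vartheta^2\Big),
\]
with an absolute constant $C_1$. Here we used $|\theta_k|\leq\vartheta m_k$.

Since $\eta k_1=L+O(1)$, the leading terms add up to $bL+O(1)$ and cancel the
exponent in (\ref{init}). As $y_{k_1}$ is nondecreasing and $z_\lambda\leq Cx$, we
have $y_{k_1}(1)\leq C\|y_{k_1}\|_{k_1}$. Hence
\begin{equation}\label{mgf}
y_{k_1}(1)\leq\exp\Big\{\sum_{k<k_1}\frac{b\eta\,\theta_k}{m_k}
+C_1\vartheta^2L+o(L)\Big\}.
\end{equation}
By (\ref{D}), the sum equals $(1+o(1))\theta D$ in the first case. In the second
case it equals $-((1-\zeta)^4+o(1))\theta D\leq-(1-4\zeta)\theta D$. Note also that
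$\theta D\sim\vartheta bL/4$.

The right side of (\ref{mgf}) is at most $n^C$, and $a(1,x_v)\geq cn^{-1/2}$ for
all $v$. So (i) follows from the first case and Markov's inequality.

The two cases together give
\[
{\bf E}\,a(1,B){\bf 1}_{E_{k_1}}\leq
2N\exp\{-\zeta\vartheta bL/4+C_1\vartheta^2L+o(L)\}.
\]
This is at most $n^{-c}N$ if $\vartheta/\zeta$ is small enough. By (\ref{sums}),
$\sum_{v\in B}x_v\leq y\,a(1,B)+CNy^{1-\beta}$ for every $y\geq1$. Taking for $y$
a small power of $n$ proves (ii).

For (iii), let $k_\zeta\leq k<k_1$ and $R=e^{\ell(\lambda_k)}$. Every pond attached
during $(p_k,p_{k+1}]$ lies in a component $S$ of the graph induced by $G(p_{k+1})$
on $W_k$. By (\ref{paths}) and (\ref{step}), on $E_{k+1}$,
\[
{\bf E}\Big\{\sum_Sa(x,S)^2\Bigm|\cF_k\Big\}\leq CNL^3\|a(x,\cdot)\|_k^2
\leq CNL^3\min\{x^\beta,x^2R^{2-\beta}\}.
\]
On the other hand, for $x\leq\min\{L^CR,\bar x\}$, Proposition \ref{P1}(i), Lemma
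\ref{L1}(a) and (\ref{slope}) give
\[
a(x,\cC_k)^2\geq cN^2z_{\lambda_k}(x)^2\geq
L^{-C}N^2R^{-\beta}\min\{x^\beta,x^2R^{2-\beta}\}.
\]
The ratio of the two bounds is at most $L^CR^\beta/N\leq L^CN^{-\zeta}$. Apply
Markov's inequality for the $O(L)$ values of $k$ and for the $O(L)$ dyadic values
of $x\geq cn^{-1/2}$ in this range. By Proposition \ref{P1}(ii), this proves (iii).
\hfill$\Box$

\subsection{The supercritical phase.}

Here crude bounds suffice. We use sprinkling along Prim's algorithm, in the spirit
of \cite{ABR}. Put $q_0=p_{k_1-1}$ and $q_1=p_{k_1}$.

\begin{prop}\label{P3}
On the event of Proposition \ref{P1}, apart from a set of probability $o(1)$:

{\rm (i)} $|\cC(1)|\geq cn$, and the other components of $G_n$ have size $O(L)$;

{\rm (ii)} $\dist(v,\cC(q_1))\leq CL^3$ for all $v\in\cC(1)$;

{\rm (iii)} every pond attached after $q_1$ is small and has $O(L\sqrt n)$ vertices;

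{\rm (iv)} $a(x_i,x_j)\leq1/2$ for all $i$ and all $j\in W(1/2)$.
\end{prop}

\noindent{\bf Proof.}
The ratio $q_1/q_0$ is bounded away from $1$ and $\infty$. Let
$q_k=\min\{1,q_0(q_1/q_0)^k\}$, and let $k_2=O(L)$ be the last index with $q_k<1$.
Put $R_k=(Nq_k)^{1/(2-\beta)}$. Then $R_0\asymp1$ and $R_{k_2}\asymp\sqrt n$. We
shall use the inequality
\begin{equation}\label{prod}
a(x,S)\geq\min\{1,x\}\,a(1,S).
\end{equation}
We claim that, apart from a set of probability $o(1)$,
\begin{equation}\label{grow}
g_k:=q_k\,a(1,\cC(q_k))\geq c_2R_k,\qquad 0\leq k\leq k_2 .
\end{equation}
By Proposition \ref{P1}(i), $g_0\geq c$. Suppose that $k<k_2$ and $g_k\geq y$, where
$c\leq y\leq R_k$. By (P1) and (\ref{prod}), the vertices $j\in W(q_k)$ receive an
edge to $\cC(q_k)$ of weight at most $q_{k+1}$ independently, with probabilities at
least $F(cy\min\{1,x_j\})$. Consider the vertices with $x_j\geq c\min\{1,1/y\}$.
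There are at least $cN\max\{1,y^\beta\}$ of them. By Chernoff's bound, with
probability $1-e^{-cN}$,
\[
g_{k+1}\geq c_1R_k^{2-\beta}\min\{y,y^{\beta-1}\}.
\]
For $y=c_2R_k$ the right side is at least $c_2R_{k+1}$, provided that $c_2$ is
small and $k$ exceeds a constant which does not depend on $c_2$. Each of the
finitely many initial steps loses only a constant factor. This proves (\ref{grow}).

Now let $1\leq k\leq k_2$ and condition on $\cF_{q_{k-1}}$. Mark $j\in W(q_{k-1})$
if it has an edge to $\cC(q_{k-1})$ of weight at most $q_k$. The marks are
independent of each other and of the graph on $W(q_{k-1})$. By (\ref{grow}), $j$
is unmarked with probability at most $\exp\{-cR_k\min\{1,x_j\}\}$.

Let $V_k(v)$ be the set of vertices which Prim's algorithm in $G_n$, started from
$v$, visits before it meets $\cC(q_k)$. These vertices are unmarked, and they form
an initial segment of Prim's order in the graph on $W(q_{k-1})$. That order is
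independent of the marks. A union bound gives, with high probability,
\begin{equation}\label{prim}
\sum_{j\in V_k(v)}\min\{1,x_j\}\leq CL/R_k\qquad\mbox{for all $v$ and } 1\leq k\leq k_2 .
\end{equation}

If $v\notin\cC(1)$, then $V_{k_2}(v)$ is its whole component, which thus has size
$O(L)$. Moreover $a(1,\cC(1))\geq c\sqrt n$ by (\ref{grow}), while
$\sum_{i\leq r}x_i\leq C\sqrt n\,(r/n)^{1-1/\beta}$. This proves (i).

The tree path from $v\in\cC(q_{k+1})$ to $\cC(q_k)$ lies in $G(q_{k+1})$ and, apart
from its last vertex, in $V_k(v)$. By (\ref{sums}) we can choose a small $c_3$ with
$q_{k+1}\sum_{x_j\leq c_3/R_k}x_j^2\leq1/2$. The expected number of paths of length
$r$ in $G(q_{k+1})$ among these vertices is at most $Cn2^{-r}$. So with high
probability all such paths have length $O(L)$. By (\ref{prim}) the tree path
contains $O(L)$ other vertices, and therefore it has length $O(L^2)$. Summing over
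$k$ gives (ii).

If the pond $P$ of $v$ is attached after $q_1$, then $P\subseteq V_1(v)$. Also
$x_j\leq L^C$ on $W(q_1)$. Thus (\ref{prim}) gives $|P|=O(L\sqrt n)$ and
$a(x,P)\leq L^Cx$. Since $a(x,\cC(q_1))\geq cN\min\{1,x\}$, we get (iii).

Finally, apply (\ref{prim}) with the last $k$ such that $q_k\leq1/2$. It gives
$x_j\leq CL/\sqrt n$ on $W(1/2)$. As $x_1\asymp n^{1/\beta-1/2}$, (iv) follows.
\hfill$\Box$

\subsection{Proof of Theorem \ref{T1}.}

With probability at least $1-\alpha-o(1)$ the conclusions of Propositions
\ref{P1}--\ref{P3} hold. Then $\cC(1)$ is the largest component, and the diameter
of $\cT_n$ is at most $CL^4$. This proves the last assertion of the theorem.

The graph $G(q_1)$ has $o_P(n)$ edges. By Proposition \ref{P3}(i) and (iii), we may
therefore assume that $v_1$ and $v_2$ lie in two different ponds attached after
$q_1$. The path from $v_i$ towards $1$ goes from pond to pond through the outlets.
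By (P2) and Proposition \ref{P3}(iv), given the trajectory of $\cC$, these outlets
are independent. Their laws are proportional to numbers between $a(x_i,x_j)$ and
$2a(x_i,x_j)$.

Let $v_i'$ be the first vertex of $\cC(q_1)$ on the path from $v_i$. Condition on
the trajectory of $\cC$, on the tree inside $\cC(q_1)$, and on the ponds visited
before $v_i'$. Then $v_i'\in B$ with probability at most
\[
2\max_{j\in W(q_1)}\frac{a(x_j,B)}{a(x_j,\cC(q_1))}
\leq\frac{L^C}{N}\sum_{v\in B}x_v=o(1).
\]
Together with Proposition \ref{P3}(ii) this gives, apart from probability $o(1)$,
\begin{equation}\label{two}
\dist(1,v_i)\leq(1+\zeta)D+CL^3,\qquad\dist(v_i,\cC_{k_\zeta})\geq(1-5\zeta)D .
\end{equation}

It remains to show that the two paths do not meet outside $\cC_{k_\zeta}$.
Condition only on the trajectory of $\cC$ and on $v_1,v_2$. Follow both paths, each
time revealing the outlet of whichever of the two current ponds was attached later.
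Stop when one path reaches $\cC_{k_\zeta}$. If the paths have a common pond outside
$\cC_{k_\zeta}$, then some revealed outlet leads into the current pond of the other
path. That pond is small, so by (\ref{small}) this has probability at most
$2n^{-c}$ at each step. The probability that it happens within $L^5$ steps is
$o(1)$, and the bound on the diameter excludes more steps.

Hence $\dist(v_1,v_2)\geq\dist(v_1,\cC_{k_\zeta})+\dist(v_2,\cC_{k_\zeta})$. By
(\ref{two}), with probability at least $1-\alpha-o(1)$,
\[
2(1-5\zeta)D\leq\dist(v_1,v_2)\leq2(1+\zeta)D+CL^3 .
\]
Since $\alpha$ and $\zeta$ are arbitrary, (\ref{main}) follows. \hfill$\Box$

\subsection{Proof of Lemma \ref{L1}.}\label{Ap}

Let $Q(q)=(b+q)(\bb-q)$. Direct integration gives
\begin{equation}\label{exp}
T(e^{-q\,\cdot})(s)=\frac{\lambda\beta}{Q(q)}\,e^{qs},\qquad-b<{\rm Re}\,q<\bb .
\end{equation}
In particular, $\lambda_ck$ is a probability density, with mean
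$\bar r=1/b-1/\bb$ and variance $\sigma^2$. By (\ref{om}),
$Q(i\omega)=\lambda\beta e^{2i\phi}$ with $\phi=O(\omega)$. Therefore $T$ fixes the
function $\cos(\omega s-\phi)$. Note that $\omega\leq\pi/(2K)$ is small.

\medskip\noindent
{\it Step 1. Existence.}
Let $\lambda',\omega',\phi'$ correspond to $\ell'=\ell+K/2$. Then
$\lambda/\lambda'\geq1+cK\omega^3$. Let $g$ equal $\cos(\omega's-\phi')$ between its
two zeros $\pm\ell'+O(1)$, and $g=0$ elsewhere. The cosine is bounded by $\omega$
times the distance to these zeros, and $k$ and $\eps$ decay exponentially. Hence
\[
\int g\,Tg\geq\frac{\lambda}{\lambda'}\int g^2-C\omega^2,\qquad
\int\frac{g^2}{1-\eps}\leq\int g^2+C\omega^2,\qquad\int g^2=\ell'.
\]
For large $K$ it follows that the kernel $\lambda a(x,y)$ has norm greater than $1$
on $L^2((1-\eps)_+d\mu)$. This kernel is Hilbert--Schmidt, so it has a positive top
eigenfunction, which is $O(x)$ by the Cauchy--Schwarz inequality. A small multiple
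of the eigenfunction is a subsolution of (\ref{eq}).

For a large constant $M$ the function $Mx$ is a supersolution, because
$\int y\min\{1,My\}\mu(dy)=CM^{\beta-1}$. Iterating (\ref{eq}) from $Mx$ we obtain a
positive, concave, nondecreasing solution $z\leq Mx$. It is nondecreasing in
$\lambda$.

\medskip\noindent
{\it Step 2. The shape of the solution.}
Let $u(s)$ be a positive multiple of $e^{-bs}z(e^s)$, and put
\[
v=u\,(1-\eps)_+F(z)/z,\qquad w=u-v\geq0 .
\]
Then $u=Tv$, and integration by parts gives $u'=-Tv'$. Since $z(x)/x$,
$F(z(x))/x$ and $(1-\eps)_+$ are nonincreasing, $u'\leq\bb u$ and $v'\leq\bb v$.
Hence
\begin{equation}\label{lip}
|u'|\leq\bb u,
\end{equation}
which is the first assertion in (a).

Let $s_*$ be the point where $z+\eps=1$, and put $d(s)=s_*-|s|$. We first note that
$s_*$ is large when $K$ is large. Indeed, with the multiple equal to one,
$v\leq\min\{Me^{\bb s},e^{-bs}\}$, and so
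\[
\int vw=\int v\,Tv-\int v^2\leq(\lambda/\lambda_c-1)\int v^2\leq C\omega^2 .
\]
If $s_*\leq s_0$ for a fixed $s_0$, then for large $K$ we have
$\eps\leq1/2\leq z$ on $[s_0,s_0+1]$. Then $\int vw\geq c(s_0)$, a contradiction.

From now on normalize $u(s_*)=1$. As $w\leq(z+\eps)u$,
\begin{equation}\label{w}
w(s)\leq\min\{1,e^{\kappa(s-s_*)}\}\,u(s).
\end{equation}
For $s\leq s_*$ we have $u(-s)\geq c\int_{s-2}^{s-1}v\geq cu(s)$. Thus
$u(s)\asymp u(-s)$ when $d(s)\geq0$.

Write $\partial=d/ds$ and $\check w(s)=w(-s)$. Since $Q(\partial)k=\beta\delta_0$,
we have $Q(\partial)u=\lambda\beta(\check u-\check w)$. Apply $Q(-\partial)$ and use
the reflected equation. With $\nu^2=b^2+\bb^2+\omega^2$ the result is
\[
(\nu^2-\partial^2)(u''+\omega^2u)=\lambda^2\beta^2w+\lambda\beta\,Q(-\partial)\check w .
\]
All these functions are $O(e^{\bb|s|})$, and $\bb<\nu$. So we may convolve with
$e^{-\nu|s|}/(2\nu)$, which gives
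\begin{equation}\label{ode}
|u''+\omega^2u|(s)\leq Cw(-s)+C\int e^{-\nu|s-t|}\big(w(t)+w(-t)\big)dt .
\end{equation}
Because $\bb+\kappa<b<\nu$, the bounds (\ref{lip}) and (\ref{w}) now yield
\begin{equation}\label{ode2}
|u''+\omega^2u|\leq Ce^{-\kappa d}u\qquad\mbox{when }d\geq0 .
\end{equation}
Thus $q=u'/u$ satisfies $q'\leq-q^2+Ce^{-\kappa d}$. Suppose that at some point
$q^2>2Ce^{-\kappa d/2}$ and $|q|>4/d$. Comparison with $q'=-q^2/2$ shows that $q$
explodes within distance $d/2$, to the right if $q<0$ and to the left if $q>0$.
This is impossible, so
\begin{equation}\label{ric}
|u'|\leq\frac{Cu}{1+d},\qquad c(1+d)^{-C}\leq u\leq C(1+d)^C\qquad\mbox{when }d\geq0 .
\end{equation}

Next we show that
\begin{equation}\label{tail}
u\leq Ce^{-\kappa|d|}\qquad\mbox{when }d\leq0 .
\end{equation}
At $s_*$ either $z\geq1/2$ or $\eps\geq1/2$. In both cases
$v(t)\leq Ce^{-b(t-s_*)}$ for $t\geq s_*$. The integral
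$I=\int e^{\bb(t-s_*)}v(t)dt$ is finite, and $k(r)\leq\beta e^{\bb r}$ gives
$u(s)\leq CIe^{\bb(s+s_*)}$. Use this bound for $t<-s_*$, and (\ref{ric}) for
$|t|\leq s_*$. We get $I\leq C+CIe^{-2\bb s_*}$, whence $I\leq C$. This proves
(\ref{tail}) for $s\leq-s_*$. Now $v(t)\leq Ce^{\kappa(t+s_*)}$ for all $t$, and
(\ref{exp}) proves (\ref{tail}) for $s\geq s_*$.

We can now locate $s_*$. We have $w(t)\leq Ce^{-\kappa|t-s_*|/2}$ everywhere, and
$w\geq c$ on $[s_*,s_*+1]$. Since $T$ is symmetric and fixes the cosine,
\[
\int w(t)\cos(\omega t-\phi)\,dt=0 .
\]
It follows that $|\cos(\omega s_*-\phi)|\leq C\omega$. By (\ref{ode2}), the positive
function $u$ satisfies $u''+\omega^2u/2\leq0$ where $d\geq C\log(1/\omega)$. Sturm's
comparison theorem gives $s_*\leq\sqrt2\,\ell+C\log(1/\omega)$. Hence
$0<\omega s_*<\pi$, and so
\[
s_*=\ell+O(1).
\]
In particular, $\eps\leq Ce^{-\kappa K}$ at $s_*$, and $z^\sharp\asymp u$. This
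completes the proof of (a).

\medskip\noindent
{\it Step 3. An approximate supersolution.}
The shift $s_*-\ell$ changes $\delta$ and $f$ only by bounded factors. So we may
work with
\[
\rho=e^{-z}+\delta e^{-\kappa|s-s_*|},\qquad f=e^{-\kappa|d|/4},\qquad\cK g=T(\rho g).
\]
Take $K$ so large that $\eps\leq\delta\leq1/2$ at $s_*$. The constants below do not
depend on $\delta$. Since $f(t)\leq f(s)e^{\kappa|s+t|/4}$, we have $Tf\leq Cf$. By
Step 2, the functions $w$, $w'$ and $u''+\omega^2u$ are $O(f)$. Also
$\eps uF(z)/z=O(\delta f)$ and $(\rho-e^{-z})u=O(\delta f)$. The definition of $v$
and its derivative give
\begin{equation}\label{v}
v=uF(z)/z+O(\delta f),\qquad bv+v'=e^{-z}(bu+u')+O(\delta f).
\end{equation}

Let $\chi(s)$ be $(s-\bar r/2)/\ell$ truncated to $[-1,1]$, and put
\[
\Psi_0=bu+\chi u'\geq(b-\bb)u .
\]
This is the change of $z$ when the interval $[-\ell,\ell]$ is slightly contracted.
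Write $bv+\chi v'=\chi(bv+v')+(1-\chi)bv$. By (\ref{v}) and the inequality
$F(z)/z\geq e^{-z}$, this is at least $\rho\Psi_0-C\delta f$. Applying $T$, and using
$Tv=u$ and $Tv'=-u'$, we obtain
\begin{equation}\label{comm}
\cK\Psi_0\leq\Psi_0+\Gamma+C\delta f,\qquad
\Gamma(s)=\lambda\int k(s+t)\big(\chi(s)+\chi(t)\big)v'(t)\,dt .
\end{equation}

We always have $|\chi(s)+\chi(t)|\leq|s+t-\bar r|/\ell$. So replacing $v'$ by $u'$
changes $\Gamma$ by $O(f/\ell)$. Moreover, $\chi(s)+\chi(t)=(s+t-\bar r)/\ell$
unless $d(s)\leq C$ or $d(t)\leq C$. In these two cases the bound
$u\leq Ce^{\kappa d/4}$ gives $|u'(t)|\leq Cf(s)e^{\kappa|s+t|/4}$. Thus
\[
\Gamma(s)=\frac\lambda\ell\int k(s+t)(s+t-\bar r)u'(t)\,dt+O(f/\ell).
\]
Let $J(r)=\int_r^\infty(r'-\bar r)k(r')dr'$. Then
$0\leq J(r)\leq C(1+|r|)e^{-\bb|r|}$ and $\int J=\sigma^2/\lambda_c$. Integrating by
parts and using $u''=-\omega^2u+O(f)$, we get
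\[
\Gamma(s)=-\frac{\lambda\omega^2}{\ell}\int J(s+t)u(t)\,dt+O(f/\ell).
\]

By (\ref{ric}) and (\ref{tail}), for $d(s)\geq0$ the ratio $u(t)/u(-s)$ is at most
$C(1+|s+t|)^C$. It tends to $1$ as $d(s)\to\infty$ with $s+t$ bounded. Hence, as
$d(s)\to\infty$ and $\omega\to0$,
\[
u(s)\leq Tu(s)=(1+o(1))u(-s),\qquad
\lambda\int J(s+t)u(t)\,dt=(\sigma^2+o(1))u(-s),
\]
and $\Psi_0=(b+o(1))u$. Where $d$ is bounded above, $u\leq Cf$. Recalling that
$m=\sigma^2\omega^2/(b\ell)$, we conclude from (\ref{comm}) that for large $K$
\begin{equation}\label{approx}
\Psi_0-\cK\Psi_0\geq(1-\eta/2)\,m\Psi_0-C_\eta(\delta+1/\ell)f .
\end{equation}

\medskip\noindent
{\it Step 4. Removing the error.}
We construct a function $\Phi$ such that, for small $\delta$,
\begin{equation}\label{corr}
0\leq\Phi\leq C(u+f),\qquad\Phi-\cK\Phi\geq cf .
\end{equation}
By (\ref{v}), $v-\rho u\geq c{\bf 1}_{[s_*,s_*+1]}-C\delta f$. Hence
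$u-\cK u\geq ce^{-|s+s_*|}-C\delta f$. Applying $1+\cK$ gives
\begin{equation}\label{u2}
u-\cK^2u\geq ce^{-|d|}-C\delta f .
\end{equation}

Let $f_+=f{\bf 1}_{d\geq0}$ and $f_-=f{\bf 1}_{d<0}$. We have
$\rho\leq C\min\{1,e^{-\kappa(s-s_*)}\}$, so $\rho f_-\leq Cf^4$ for $s>s_*$. By
(\ref{exp}), $\cK{\bf 1}_{s<-s_*}\leq C\min\{1,e^{\kappa(s-s_*)}\}$, and its product
with $\rho$ is at most $Cf^4$. As $Tf^4\leq Cf^4$, we get $\cK^2f_-\leq Cf^4$.

Where $d\geq0$, the function $f_+$ is the larger of the two exponentials
$e^{\kappa(\pm s-s_*)/4}$. By (\ref{exp}), $T^2$ multiplies each of them by at least
\[
\frac{b^2\bb^2}{(b^2-\kappa^2/16)(\bb^2-\kappa^2/16)}>1 .
\]
Since $\rho\geq1-e^{-\kappa d}$ for $d\geq0$, it follows that
$\cK^2f_+\geq(1+c)f_+$ wherever $d$ exceeds a constant. Thus, for some constant
$d_0$,
\begin{equation}\label{f2}
(1-\cK^2)(f_--f_+)\geq cf-C{\bf 1}_{|d|\leq d_0}.
\end{equation}
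Put $\Phi_0=M_1u+f_--f_+$. For large $M_1$ it is nonnegative by (\ref{ric}). By
(\ref{u2}) and (\ref{f2}), $(1-\cK^2)\Phi_0\geq cf$ if $M_1$ is large and then
$\delta$ is small. So $\Phi=(1+\cK)\Phi_0$ satisfies (\ref{corr}).

Finally, let $\Psi_1=\Psi_0+\eta_1\Phi$, where $\eta_1$ is so small that
$\eta_1\Phi\leq\eta\Psi_0/2+C\eta_1f$. Then choose $\delta$ small and $K$ large. By
(\ref{approx}) and (\ref{corr}),
\[
\Psi_1-\cK\Psi_1\geq(1-\eta)\,m\Psi_1+c\eta_1f .
\]
Also $\int f\Psi_1\leq C$, by (\ref{ric}) and (\ref{tail}). The function
$\Psi=\Psi_1/(c\eta_1)$ satisfies (b), and Lemma \ref{L1} is proved. \hfill$\Box$

\end{document}
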